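\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorA}{Corollary A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Local connectivity: a criterion at infinity]{Local connectivity of boundaries of Fatou components of meromorphic functions: a criterion at infinity}
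\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for local connectivity of the boundaries of simply connected periodic Fatou components of a transcendental meromorphic map, assuming only that the closure of the post-singular set meets these boundaries in a countable set. The components may be attracting basins, parabolic basins or Baker domains, of any period and of finite or infinite degree. We show that local connectivity near infinity implies local connectivity everywhere, and that for basins it is equivalent to two conditions on neighbourhoods of infinity. This strengthens a theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska on tame invariant attracting basins. As an application, we prove that the Julia set of the Newton map $z+i+\tan z$ is locally connected.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

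Let $f\colon\C\to\clC$ be a transcendental meromorphic map with Julia set $J(f)\ni\infty$. We write $\Sing(f)$ for the set of its finite singular values and $\PP(f)$ for the \emph{post-singular set}, the union of their forward orbits. By Carath\'eodory's theorem, a Riemann map onto a simply connected Fatou component extends continuously to the closed disc exactly when the boundary of the component in $\clC$ is locally connected. We ask when this happens for periodic components.

For geometrically finite rational maps with connected Julia set the answer is always positive \cite{TY}. For transcendental entire maps there are positive results on bounded components in the hyperbolic and the strongly geometrically finite case \cite{BFR,ARS}, whereas an unbounded attracting or parabolic basin never has a locally connected boundary \cite{BW}.

Unbounded components of meromorphic maps were treated by Bara\'nski, Fagella, Jarque and Karpi\'nska. They proved in \cite[Theorem~A]{BFJK} that a simply connected invariant attracting basin $U$ has a locally connected boundary under three assumptions:
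\begin{enumerate}[(a)]
\item apart from a compact subset of $U$, the closure of the post-asymptotic set and the accumulation set of the post-critical set meet $\overline U\cap\C$ only in finitely many parabolic periodic points;
\item over each post-critical point in $\overline U\cap\C$, outside a compact subset of $U$, the local degrees of the iterates are bounded;
\item $U$ is \emph{tame at infinity}, that is, its unbounded part lies in finitely many `repelling petals', where $f$ is univalent and obeys estimates of parabolic type.
\end{enumerate}
These assumptions force $f$ to have finite degree on $U$, and the post-critical points in $\bd U$ to have finite orbits. To our knowledge this is the strongest general result on unbounded components in the literature; see \cite{AC} for a recent application. Higher periods, parabolic basins and Baker domains are left open in \cite{BFJK}.

Here we remove (b), relax (a) to a countability condition, and replace (c) by a condition which is both necessary and sufficient. We also cover the cases left open, and infinite degree.

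Throughout the paper, $U=U_1\cup\dots\cup U_p$ is the union of a cycle of simply connected attracting basins, parabolic basins or Baker domains of $f$. Closures, boundaries and diameters refer to the spherical metric on $\clC$. We put $X=\bd U$, and denote by $L$ the finite set of the limits of $f^{pn}$ on $U_1,\dots,U_p$.

\begin{defn}
A point $x\in (X\cap\C)\setminus L$ is \emph{regular} if there are a disc $D$ centred at $x$ and $M\in\N$ such that, for all $n$, every component of $f^{-n}(D)$ meeting $U$ is mapped by $f^n$ properly onto $D$ with degree at most $M$. We denote by $E$ the set of all other points of $X\cap\C$.
\end{defn}

This is semihyperbolicity in the sense of \cite{CJY,BM}, required only along $U$. The set $E$ is closed in $\C$ and contained in $\overline{\PP(f)}\cup L$. Since the post-critical set is countable, assumption (a) alone makes $\overline{\PP(f)}\cap X$, and hence $E$, countable.

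Write $\Omega_R=\{z\in\C:|z|>R\}$.

\begin{defn}
We say that $U$ is
\begin{itemize}
\item \emph{finitely connected at infinity}, if for every $R$ there is $R'$ such that only finitely many components of $U\cap\Omega_R$ meet $\Omega_{R'}$;
\item \emph{shrinking at infinity}, if for some $R$ the diameters of the components of $U\cap f^{-n}(\Omega_R)$ tend to $0$ uniformly as $n\to\infty$;
\item \emph{of compact type}, if $f\colon U\setminus f^{-1}(K)\to U\setminus K$ is a covering for some compact $K\subset U$.
\end{itemize}
\end{defn}

The last property holds if $f\colon U\to U$ is proper, and also if $\Sing(f)\cap U$ is compact. The main result reads as follows.

\begin{ThmA}
Assume that $E$ is countable, which is the case if $\overline{\PP(f)}\cap\bd U$ is countable. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item The boundaries $\bd U_1,\dots,\bd U_p$ are locally connected.
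\item Each $\bd U_i$ is locally connected at all its points in some neighbourhood of $\infty$.
\end{enumerate}
For attracting and parabolic basins they are also equivalent to:
\begin{enumerate}[$(1)$,start=3]
\item $U$ is shrinking and finitely connected at infinity.
\end{enumerate}
If $U$ is of compact type, finite connectivity can be omitted from $(3)$.
\end{ThmA}

Thus $\bd U$ may contain asymptotic values and infinite singular orbits, and singular orbits may accumulate at infinitely many of its points. We also obtain two sufficient conditions whose part at infinity involves only the orbits staying near infinity.

\begin{defn}\label{def:rep}
We say that $U$ is \emph{repelling at infinity} if $f(z)\to\infty$ as $z\to\infty$ in $U$, and for some closed disc $B\subset\clC$ centred at $\infty$:
\begin{enumerate}[(R1)]
\item every finite point of $X\cap B$ has an iterate outside $B$;
\item every finite $y\in X\cap B$ is the centre of a disc $D$ such that, whenever $z,\dots,f^n(z)\in X\cap B$ and $f^n(z)\in D$, some branch of $f^{-n}$ on $D$ sends $f^n(z)$ to $z$.
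\end{enumerate}
A set $N\subset\clC$ \emph{traps a continuum} if there are non-degenerate continua $C_0,C_1,\ldots\subset X\cap N$ with $f(C_j\setminus\{\infty\})\subset C_{j+1}$ for all $j$.
\end{defn}

\begin{CorA}
Assume that $E$ is countable. Then $\bd U_1,\dots,\bd U_p$ are locally connected in each of the following cases.
\begin{enumerate}[$($i$)$]
\item $U$ is bounded or repelling at infinity. This includes all basins which are tame at infinity.
\item $U$ is of compact type or finitely connected at infinity, $E$ is bounded and contains no pole, and some neighbourhood of $\infty$ traps no continuum.
\end{enumerate}
\end{CorA}

Case (i) contains \cite[Theorem~A]{BFJK}. Some assumption on $E$ is needed even for bounded basins, see Remark~\ref{rem:sharp}. We do not prove that countability can be replaced by a condition on the critical points in $\bd U$ alone.

The proof in \cite{BFJK} rests on the construction of an expanding conformal metric. We use instead the following statement, which makes no assumption on the singular orbits.

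\begin{ThmB}
Let $U$ be of compact type or finitely connected at infinity. If some $\bd U_i$ is not locally connected, then every neighbourhood of $E\cup\{\infty\}$ traps a continuum.
\end{ThmB}

Two known ideas lie behind its proof. One is that uniform shrinking of preimages improves itself to geometric contraction, as in the work of Ha\"issinsky and Pilgrim \cite{HP}. The other is that failure of shrinking produces continua with small iterates, as in Kato's continuum-wise expansivity \cite{Ka} and Levin's backward stability \cite{Le}. To deduce Theorem~A, we show that small neighbourhoods of countable compact sets trap no continua.

Our application concerns a Newton map with Baker domains, studied in \cite{acc}. Its proof uses Theorem~A for a basin of infinite degree.

\begin{ThmC}
The Julia set of $f(z)=z+i+\tan z$ is locally connected.
\end{ThmC}

Section~\ref{sec:prelim} collects the tools. Theorem~B is proved in Section~\ref{sec:B}, and countable sets are studied in Section~\ref{sec:count}. Section~\ref{sec:A} contains the proofs of Theorem~A and Corollary~A$'$, and Section~\ref{sec:C} that of Theorem~C.

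\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $D(x,r)$ for a spherical disc, $N_r(S)$ for the open spherical $r$-neighbourhood of a set $S$, and $\D(0,R)$ for a Euclidean disc. `Bounded' means bounded in $\C$. Multiple poles count as critical points. Limits of compact sets are Hausdorff limits.

We have $f(X\cap\C)\subset X$, and the iterates of a compact subset of $U$ approach $L$ uniformly. For Baker domains, $L$ consists of $\infty$ and possibly some prepoles. For these and other standard facts see \cite{Be,Mi}.

\subsection{Preimages of small sets}

\begin{lem}\label{lem:light}
For all $n\in\N$ and $\eps>0$ there is $\delta>0$ such that every connected set $C$, on which $f^n$ is defined and $\diam f^n(C)<\delta$, has $\diam C<\eps$.
\end{lem}
\begin{proof}
It suffices to treat $n=1$. If the claim fails, the closures of a sequence of counterexamples subconverge to a non-degenerate continuum on whose finite part $f$ is constant. This is impossible.
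\end{proof}

\begin{lem}\label{lem:lift}
Let $z\in U$ and let $\gamma\colon[0,1]\to U$ be a curve starting at $f^n(z)$. There are curves $\tilde\gamma$ in $U$ starting at $z$ with $f^n\circ\tilde\gamma$ uniformly as close to $\gamma$ as we wish.
\end{lem}
\begin{proof}
For $n=1$ this is Iversen's theorem \cite{Iv}: an inverse branch of a meromorphic function can be continued along suitable arbitrarily small perturbations of any curve. The lift lies in the Fatou set, hence in $U$. The general case follows by induction.
\end{proof}

The next lemma is a form of the classical shrinking lemma (cf.\ \cite{TY,LM,BM}). We include a proof in the generality we need.

\begin{lem}\label{lem:shrink}
Let $D$ be a disc centred at $x\in J(f)\setminus L$, possibly $x=\infty$. Let $\mathcal C_{n,M}$ be the family of connected subsets of those components of $f^{-n}(D)$ which are mapped properly onto $D$ with degree at most $M$. There is a concentric disc $D'\subset D$ such that for every $M$:
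\begin{enumerate}[$($a$)$]
\item $\sup\{\diam C: C\in\mathcal C_{n,M},\ f^n(C)\subset D'\}\to0$ as $n\to\infty$;
\item $\sup\{\diam C: n\ge0,\ C\in\mathcal C_{n,M},\ f^n(C)\subset D(x,r)\}\to0$ as $r\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (b) follows from (a) and Lemma~\ref{lem:light}. To prove (a), fix a closed disc $\Delta\subset U$. Since $x\notin U\cup L$, we may shrink $D$ so that it avoids all $f^n(\Delta)$, $n\ge0$. Take $D'\Subset D$, and a M\"obius coordinate $\zeta$ in which $\clC\setminus\Delta$ is bounded.

Let $f^{n_k}\colon V_k\to D$ be proper of the same degree $d\le M$, with $n_k\to\infty$. Let $Q_k(w,\cdot)$ be the monic polynomial whose roots are the $d$ preimages of $w\in D$ in $V_k$. Its coefficients are holomorphic and uniformly bounded on $D$. So along a subsequence
\[
Q_k(w,\zeta)\to P(\zeta)\,Q(w,\zeta)
\]
locally uniformly, where $P,Q$ are monic in $\zeta$ and $Q(\cdot,\zeta)\not\equiv0$ for every $\zeta$.

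Suppose that $Q$ has positive degree. As $J(f)\cap D$ is uncountable, it contains a point $w_0$ such that $Q(w_0,\cdot)$ has a root $\zeta_0$ with $P(\zeta_0)\ne0$. This root is a limit of preimages of $w_0$, so it lies in $J(f)$. By Rouch\'e's theorem, for large $k$ and all $\zeta$ in a fixed neighbourhood $W$ of $\zeta_0$, the function $Q_k(\cdot,\zeta)$ has a zero in $D$. Thus $f^{n_k}(W)\subset D$, so these iterates form a normal family on $W$. This is impossible, because $W$ contains a repelling periodic point.

Hence $Q=1$, and the sets $V_k\cap f^{-n_k}(D')$ accumulate only at the finitely many roots of $P$. The diameters of their components therefore tend to $0$, which gives (a).
\end{proof}

\subsection{Property S}
Call $B\subset U$ an \emph{S-set} if, for every $\eps>0$, it is covered by finitely many subdomains of $U$ of diameter less than $\eps$. Subsets and finite unions of S-sets are S-sets, and so are compact subsets of $U$. By enlarging the covering domains one sees the following.
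\begin{equation}\label{eq:approx}
\parbox{0.85\textwidth}{If for every $\eps>0$ there is an S-set to which each point of $B$ is joined by a curve in $U$ of diameter at most $\eps$, then $B$ is an S-set.}
\end{equation}

\begin{thm}[{\cite[Chapter VI, Theorems 4.2 and 4.4]{Wh}}]\label{thm:wh}
The boundaries $\bd U_1,\dots,\bd U_p$ are all locally connected if and only if $U$ is an S-set. The complementary components of a locally connected continuum in $\clC$ are finite unions of domains of arbitrarily small diameter, and only finitely many of them have diameter above any given positive number.
\end{thm}

\begin{lem}\label{lem:S}
\begin{enumerate}[$($a$)$]
\item If $B\subset U$ is open, has finitely many components, and $\overline B\cap X$ is countable, then $B$ is an S-set.
\item If $U$ is finitely connected at infinity and $B$ is an S-set, then so is $U\cap f^{-1}(B)$.
\end{enumerate}
\end{lem}
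\begin{proof}
(a) The compact set $Z=\overline B\cap X$ is totally disconnected. So for small $r$ the components of $N_r(Z)$ have diameter less than $\eps$, and no component of $B$ lies in $N_r(Z)$. Each point of $B$ is then joined within $B$ to the compact set $\overline B\setminus N_r(Z)\subset U$ by a curve of diameter at most $\eps$. Apply \eqref{eq:approx}.

(b) Given $\eps$, there is $R$ such that $U\cap\Omega_R$ is covered by finitely many subdomains of $U$ of diameter less than $\eps$. Cover $B$ by finitely many small domains $W\subset U$. By Lemma~\ref{lem:light} we can arrange that the components of $f^{-1}(W)$ have diameter less than $\eps$, and that those meeting $\overline{\D(0,R)}$ lie in $\D(0,2R)$. The latter are mapped properly onto $W$, so there are finitely many of them. Those meeting $U$ lie in $U$.
\end{proof}

\subsection{Cremer points}
We use two results of P\'erez-Marco, see \cite{PM1,PM2} and \cite[Theorems 1 and 3]{PM3}.

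\begin{thm}\label{thm:PM}
Let $G$ be a holomorphic germ with a non-linearizable irrationally indifferent fixed point $x$, and let $B$ be a sufficiently small closed disc centred at $x$.
\begin{enumerate}[$($a$)$]
\item No orbit in $B\setminus\{x\}$ converges to $x$.
\item If $H\subset B$ is a continuum with $x\in H=G(H)$, then $G^{\pm q_n}\to\mathrm{id}$ uniformly on $H$ for some sequence $q_n\to\infty$.
\end{enumerate}
\end{thm}

Part (b) is usually stated for hedgehogs. The union of $H$ and a hedgehog of $B$, with its holes filled in, is again a hedgehog.

\section{Trapped continua: proof of Theorem B}\label{sec:B}

\subsection{Target sets}
For an open set $A\subset U$ put
\[
A_n=\{z\in U: f^j(z)\in A\text{ for some }0\le j\le n\}.
\]
Then $f^j(U\setminus A_n)\subset U\setminus A_{n-j}$ for $j\le n$. We call $A$ a \emph{target} if it meets every $U_i$, all $A_n$ are S-sets, and $\bigcup_nA_n=U$.

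\begin{lem}\label{lem:target}
If $U$ is finitely connected at infinity or of compact type, then a target exists. If $U\cap\Omega_R$ is an S-set, then there is a target containing it.
\end{lem}
\begin{proof}
Exhaust $U$ by open sets $O_1\subset O_2\subset\cdots$ with compact closures in $U$, such that each $O_k\cap U_i$ is connected and $O_1\cap f(O_1)$ meets every $U_i$. Put $n_1=0$. For $k\ge2$ choose $n_k$ with $f^n(O_k)\subset N_{1/k}(L)$ for all $n\ge n_k$, and let
\[
A=\bigcup_{k\ge1}\bigcup_{n\ge n_k}f^n(O_k).
\]
This set is open, $f(A)\subset A$, every orbit in $U$ enters $A$, and $\overline A\cap X\subset L$. Each $A\cap U_i$ is connected: the connected sets $f^n(O_1)\cap U_i$ intersect for consecutive $n$, and $f^n(O_k)\supset f^n(O_1)$. So $A$ is an S-set by Lemma~\ref{lem:S}(a).

If $U$ is finitely connected at infinity, $A$ is a target by Lemma~\ref{lem:S}(b). If $U\cap\Omega_R$ is an S-set, then $U$ is finitely connected at infinity, and $A\cup(U\cap\Omega_R)$ is a target for the same reason.

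Let $U$ be of compact type, with $f(U_{i-1})\subset U_i$ (indices modulo $p$). Let $\Delta_i\subset U_i$ be the image of a closed disc $\{|w|\le\rho\}$ under a Riemann map, containing $K\cap U_i$ in its interior. We may assume $\Delta_i\subset O_1$. The radial deformation of $U_i$ onto $\Delta_i$ lifts to a retraction of $U_{i-1}$ onto $U_{i-1}\cap f^{-1}(\Delta_i)$, so this set is connected.

Now $A_{n+1}=U\cap f^{-1}(A_n)$. If $A_n\cap U_i$ is connected, Lemma~\ref{lem:lift} joins each point of $A_{n+1}\cap U_{i-1}$ to $f^{-1}(\Delta_i)$ within $A_{n+1}$. By induction all $A_n\cap U_i$ are connected. Moreover, $\overline{A_n}\cap X$ lies in the countable set $\bigcup_{j\le n}f^{-j}(L\cup\{\infty\})$. So $A_n$ is an S-set by Lemma~\ref{lem:S}(a).
\end{proof}

\subsection{Chains of small curves}
Fix a target $A$.

\begin{prop}\label{prop:chain}
Suppose that for some $\delta>0$ the numbers
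\[
\eps_n=\sup\{\diam\gamma:\gamma\text{ is a curve in }U\setminus A_n,\ \diam f^n(\gamma)\le\delta\}
\]
tend to $0$. Then $U$ is an S-set.
\end{prop}
\begin{proof}
For $z\in U$ let $\ell(z)$ be the least number of curves in $U$ of diameter less than $\delta$ whose concatenation joins $z$ to $A$. It is finite, and it is bounded on $\overline B\cap U$ for every S-set $B$.

Let $z\in U\setminus A_n$. Take a curve realizing $\ell(f^n(z))$. By Lemma~\ref{lem:lift}, after a perturbation which preserves this property, it lifts to a curve from $z$ to $A_n$. Stopping the lift when it first reaches $\overline{A_n}$, we obtain:
\begin{equation}\label{eq:chain}
\parbox{0.85\textwidth}{$z$ is joined to $\overline{A_n}\cap U$ by a concatenation of at most $\ell(f^n(z))$ curves in $U$, each of diameter at most $\eps_n$.}
\end{equation}

Choose $m\ge1$ with $2\eps_m<\delta$, and $M\in\N$ with $\ell\le M$ on $\overline{A_m}\cap U$. Grouping the curves in \eqref{eq:chain} in pairs gives
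\[
\ell(z)\le\lceil\ell(f^m(z))/2\rceil+M\qquad\text{for }z\in U\setminus A_m.
\]
Since $f^m(A_{(k+1)m}\setminus A_m)\subset A_{km}$, induction on $k$ shows that $\ell\le2M$ on every $A_{km}$, hence on $U$.

Now \eqref{eq:chain} joins every point of $U$ to the S-set $A_n$ by a curve of diameter at most $2M\eps_n+1/n$. We conclude by \eqref{eq:approx}.
\end{proof}

\subsection{Passing to a limit continuum}
Let $Y_A$ be the set of points of $X$ which have no neighbourhood $D$ with
\[
\sup\{\diam\gamma:\gamma\text{ is a curve in }U\setminus A_n,\ f^n(\gamma)\subset D\}\xrightarrow[n\to\infty]{}0,
\]
where $\sup\emptyset=0$. This set is compact, and Lemma~\ref{lem:shrink}(a) gives
\begin{equation}\label{eq:Y}
Y_A\subset E\cup\{\infty\}.
\end{equation}

\begin{prop}\label{prop:trap}
If $U$ is not an S-set, then every open set $N\supset Y_A$ traps a continuum.
\end{prop}
\begin{proof}
By compactness of $X\setminus N$, there are $\delta_0>0$ and $\tau_n\to0$ such that for curves $\gamma\subset U\setminus A_n$,
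\begin{equation}\label{eq:tau}
f^n(\gamma)\subset D(x,2\delta_0)\text{ for some }x\in X\setminus N\quad\Longrightarrow\quad\diam\gamma\le\tau_n.
\end{equation}
We claim that there are $c>0$, $n_k\to\infty$ and curves $\gamma_k\subset U\setminus A_{n_k}$ with
\[
\diam\gamma_k\ge c,\qquad\diam f^j(\gamma_k)\le\delta_0\quad\text{for }0\le j\le n_k.
\]
Suppose first that, for some $\delta$ and all $n\ge0$, every curve $\gamma\subset U\setminus A_n$ with $\diam f^n(\gamma)\le\delta$ has diameter at most $\delta_0$. Then the claim holds because the hypothesis of Proposition~\ref{prop:chain} fails for this $\delta$.

Otherwise there are curves $\gamma_k\subset U\setminus A_{n_k}$ with $\diam\gamma_k>\delta_0$ and $\diam f^{n_k}(\gamma_k)\to0$. Take the largest $j\le n_k$ with $\diam f^j(\gamma_k)>\delta_0$. Replace $\gamma_k$ by a subcurve of $f^j(\gamma_k)$ of diameter $\delta_0$, and $n_k$ by $n_k-j$. The new $n_k$ tend to infinity by Lemma~\ref{lem:light}. This proves the claim.

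Along a diagonal subsequence, $f^j(\gamma_k)$ converges to a continuum $C_j$ for every $j$. We have $C_j\subset X$, since the open sets $A_n$ exhaust $U$. By Lemma~\ref{lem:light}, $C_j$ is non-degenerate, and by continuity $f(C_j\setminus\{\infty\})\subset C_{j+1}$. If $C_j\not\subset N$, then \eqref{eq:tau} gives $c\le\tau_j$. So $C_j\subset N$ for all large $j$, and we discard the initial terms.
\end{proof}

Theorem~B follows from Theorem~\ref{thm:wh}, Lemma~\ref{lem:target}, Proposition~\ref{prop:trap} and \eqref{eq:Y}.

\section{Dynamics near countable sets}\label{sec:count}

In this section $E$ is assumed to be countable. Our aim is the following result.

\begin{prop}\label{prop:count}
Let $\Lambda\subset X$ be compact and countable. If $\infty\in\Lambda$, assume that $U$ is repelling at infinity. Then some neighbourhood of $\Lambda$ traps no continuum.
\end{prop}

We first exclude Cremer points. We then strengthen the statement, take a minimal counterexample, and remove one of its isolated points.

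\subsection{Periodic points in the boundary}

\begin{lem}\label{lem:cremer}
Every periodic point in $X\cap\C$ is repelling or parabolic.
\end{lem}
\begin{proof}
Suppose that $x\in\bd U_i$ is a Cremer point of period $q$. Let $F=f^q$, with local inverse $F^{-1}$ at $x$, and let $B$ be a small closed disc centred at $x$. Let $K_n$ be the closure of the component containing $x$ of
\[
\{z\in\bd U_i:F^j(z)\in\operatorname{int}B\text{ for }0\le j\le2n\}.
\]
By boundary bumping in the continuum $\bd U_i$, some $F^{j_n}(K_n)$ with $j_n\le2n$ meets $\bd B$. Pass to a subsequence along which these sets converge to a continuum $K\ni x$, and either $j_n\le n$ throughout or $j_n>n$ throughout. Put $G=F$ in the first case and $G=F^{-1}$ in the second. Then $K\ne\{x\}$ and $G^j(K)\subset X\cap B$ for all $j\ge0$.

The set $H=\bigcap_m\overline{\bigcup_{j\ge m}G^j(K)}$ is a continuum in $X\cap B$ with $x\in H=G(H)$. It is non-degenerate by Theorem~\ref{thm:PM}(a), so it contains a regular point. Let $H'\subset H$ be a small non-degenerate continuum through that point. Lemma~\ref{lem:shrink}(a) gives $\diam F^{-n}(H')\to0$, contrary to Theorem~\ref{thm:PM}(b).
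\end{proof}

\subsection{Good neighbourhoods}
We begin the proof of Proposition~\ref{prop:count}. If $\infty\in\Lambda$, we set $f(\infty)=\infty$; then $f\colon X\to X$ is continuous, and $\infty$ counts as a fixed point. If $\infty\notin\Lambda$, we consider only bounded neighbourhoods $N$ of subsets of $\Lambda$. In both cases $X\cap N$ contains finitely many critical points; in the first case this follows from (R1) and (R2).

Let $\Lambda_0$ be the set of points whose whole orbit lies in $\Lambda$. By compactness, for small $\eta$ the orbits in $X$ which stay in $N_\eta(\Lambda)$ lie in any prescribed neighbourhood of $\Lambda_0$. So we may replace $\Lambda$ by $\Lambda_0$ and assume $f(\Lambda)\subset\Lambda$.

Let $X_*$ be the set of non-periodic points of $X$ at which all iterates are defined. It contains the non-periodic points of $\Lambda$, and all preimages in $X$ of its own points. It is disjoint from $L\cup\{\infty\}$; note that $L=\{\infty\}$ for Baker domains which are repelling at infinity.

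Let $x\in\Lambda$ have period $q$, and put $F=f^q$. There is a closed disc $B$ centred at $x$ such that:
\begin{enumerate}[(P1)]
\item $x$ is the only point of $X$ whose $F$-orbit stays in $B$;
\item each $y\in (X\cap B)\setminus\{x\}$ is the centre of a disc $D$ such that, whenever $z,\dots,F^n(z)\in X\cap B$ and $F^n(z)\in D$, a branch of $F^{-n}$ on $D$ sends $F^n(z)$ to $z$.
\end{enumerate}
For $x=\infty$ this is Definition~\ref{def:rep}. For repelling $x$ it is clear. For parabolic $x$ it follows from the flower theorem \cite[\S10]{Mi}, as the Julia points near $x$, other than $x$, lie in repelling petals. By Lemma~\ref{lem:cremer} there are no other cases.

For an open set $N$, an \emph{$N$-orbit} is an orbit segment $z_0,\dots,z_n$ in $X\cap\C$ with $z_0,\dots,z_{n-1}\in N$. The \emph{pull-back} of a domain $V_n\ni z_n$ along it consists of the components $V_j\ni z_j$ of $f^{-1}(V_{j+1})$, $0\le j<n$. It has \emph{type $M$} if the maps $f\colon V_j\to V_{j+1}$ are proper, all their critical points lie in $X$, and the product of their degrees is at most $M$. This property passes to subdomains of $V_n$ containing $z_n$.

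A point $y$ is \emph{$N$-regular} if, for some $M$ and some disc centred at $y$, all pull-backs of the disc along $N$-orbits have type $M$. We call $N$ \emph{good} if it traps no continuum and all points of $X_*$ are $N$-regular. Open subsets of good sets are good, and so is the empty set. We prove that $\Lambda$ has a good neighbourhood.

Suppose not. Among the compact subsets of $\Lambda$ without a good neighbourhood, every chain has its intersection as a lower bound, by compactness. Zorn's lemma gives a minimal such set $\Lambda_1\ne\emptyset$. Being countable and compact, it has an isolated point $x$. By minimality, $\Lambda'=\Lambda_1\setminus\{x\}$ has a good neighbourhood $N'$, and we may assume $x\notin\overline{N'}$. We get a contradiction by showing that, possibly after shrinking $N'$,
\[
N=N'\cup D(x,s)
\]
is good for small $s$. We always take $D(x,s)$ disjoint from $N'$.

\subsection{The case of a periodic point}
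Let $x$ be periodic, with $q,F,B$ as above. Choose $s$ so small that $D(x,s)$ and $F(X\cap D(x,s))$ lie in $B\setminus N'$. Once an orbit in $X$ enters $D(x,s)$, it returns there every $q$ steps for as long as it stays in $N$.

If $N$ trapped continua $C_j$, one of them would lie in $D(x,s)$, because $N'$ is good. By (P1) it would equal $\{x\}$. So $N$ traps no continuum.

Suppose that $y\in X_*$ is not $N$-regular. For each $k$ there is then an $N$-orbit $z_0,\dots,z_n$ along which the pull-back $(V_j)$ of $D(y,1/k)$ is not of type $k$. We suppress the index $k$, pass to subsequences freely, and show that the type is in fact bounded.

We use the following consequence of Lemma~\ref{lem:light}. Consider a block of boundedly many steps, whose last domain shrinks to a point and whose earlier points $z_j$ stay away from $\infty$. Then all its domains shrink to points of $X$, and it has bounded type. The condition on the $z_j$ is automatic if $\infty\notin\Lambda$. If $\infty\in\Lambda$, it holds whenever the last domain shrinks to a finite point, since $f(\infty)=\infty$.

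As $N'$ is good, for large $k$ there is a first index $a<n$ with $z_a\in D(x,s)$. Let $b\le n$ be the largest index congruent to $a$ modulo $q$. Then $z_a,z_{a+q},\dots,z_b\in B$. We follow the orbit backwards.
\begin{itemize}
\item The block from $b$ to $n$ has fewer than $q$ steps. So it has bounded type, and $V_b$ shrinks to a point $y_1\in X_*\cap B$.
\item By (P2) at $y_1$, the block from $a$ to $b$ is univalent. By Lemma~\ref{lem:shrink}(b), $V_a$ shrinks to a point $y_2$. If $b-a$ is bounded, then $y_2\in X_*$. If $b-a\to\infty$, then $y_2=x$ by (P1).
\item If $a<q$, the remaining block has bounded type; it is empty when $x=\infty$. If $a\ge q$, then $z_{a-q}\to y_3\in\overline{N'}$, with $F(y_3)=y_2$ and $y_3\ne x$. Hence $y_3\in X_*$. The block from $a-q$ to $a$ has bounded type, and $V_{a-q}$ shrinks to $y_3$; if $y_2=\infty$, use that $q=1$ and $y_3\ne\infty$. Finally, $z_0,\dots,z_{a-q}$ is an $N'$-orbit and $y_3$ is $N'$-regular, so this block has bounded type too.
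\end{itemize}
This is a contradiction, so $N$ is good.

\subsection{The case of a non-periodic point}
Now $x\in X_*$. Let $S$ be the finite set consisting of $x$ and the critical points in $\Lambda_1$. Choose $\eta$ so small that:
\begin{itemize}
\item $D(x,\eta)$ is bounded and disjoint from $N_\eta(\Lambda')$;
\item all critical points in $X\cap N_\eta(\Lambda_1)$ belong to $S$;
\item for $c\in S$, the first iterate of $c$ outside $\Lambda_1$, if there is one, lies outside $N_\eta(\Lambda_1)$.
\end{itemize}
Then for $c\in S$ and $m\ge0$,
\begin{equation}\label{eq:crit}
c,\dots,f^m(c)\in N_\eta(\Lambda_1)\ \text{ and }\ f^m(c)\in D(x,\eta)\quad\Longrightarrow\quad f^m(c)=x.
\end{equation}

Shrink $N'$ so that $N'\subset N_{\eta/2}(\Lambda')$. The point $x$ is $N'$-regular. By Lemma~\ref{lem:shrink}, there is a disc $D=D(x,r)$, $r<\eta/4$, containing no critical point except possibly $x$, whose pull-backs along $N'$-orbits have the following properties. They have bounded type, all their domains have diameter less than $\eta/2$, and $\diam V_0\to0$ uniformly as the length of the orbit tends to infinity. In particular, all these domains lie in $N_\eta(\Lambda_1)$.

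Take $s<r/2$ with $D(x,s)$ inside the disc $D'$ given by Lemma~\ref{lem:shrink} for $D$. A \emph{return} is an orbit $z_0,\dots,z_n$ in $X$, $n\ge1$, with $z_0,z_n\in D(x,s)$ and all other points in $N'$. Since $x$ is not periodic, the minimal length of a return tends to infinity as $s\to0$. Using Lemma~\ref{lem:light} for the step from $V_1$ to $V_0$, we can thus fix $s$ so that the pull-back of $D$ along every return has $V_0\subset D$. These pull-backs have bounded type as well.

By \eqref{eq:crit}, along returns and along $N'$-orbits the proper map $f^n\colon V_0\to D$ has no critical value other than $x$. So $V_0$ is simply connected. For a return we also have $x\notin V_0$, since otherwise \eqref{eq:crit} would give $f^n(x)=x$. Therefore:
\begin{itemize}
\item pulling $D$ back along a return gives a simply connected subdomain of $D\setminus\{x\}$;
\item such a subdomain pulls back univalently along returns and $N'$-orbits, and along a return the result is again such a subdomain.
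\end{itemize}
Every $N$-orbit ending in $D(x,s)$ is an $N'$-orbit followed by returns. Consequently, for some $M$,
\begin{equation}\label{eq:type}
\text{the pull-backs of $D$ along all $N$-orbits ending in $D(x,s)$ have type $M$.}
\end{equation}

If $N$ trapped continua $C_j$, then $f^n(C_0)\subset C_n\subset D(x,s)$ for infinitely many $n$, because $N'$ is good. By \eqref{eq:type} and Lemma~\ref{lem:shrink}(a), $C_0$ would be a point. So $N$ traps no continuum.

Finally, let $y\in X_*$, and pull back a small disc centred at $y$ along an $N$-orbit which is not an $N'$-orbit. Let $t<n$ be the last index with $z_t\in D(x,s)$. As $y$ is $N'$-regular, the block from $t+1$ to $n$ has bounded type. By Lemmas~\ref{lem:shrink}(b) and~\ref{lem:light} we have $V_t\subset D$ if the disc is small enough, independently of the orbit. So the step from $t$ to $t+1$ has bounded type, and \eqref{eq:type} bounds the type of the rest. Thus $y$ is $N$-regular and $N$ is good. Proposition~\ref{prop:count} is proved.\qed

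\section{The criterion at infinity: proof of Theorem A}\label{sec:A}

Assume that $E$ is countable. Theorem~\ref{thm:wh}, Proposition~\ref{prop:trap}, and Proposition~\ref{prop:count} applied to $\Lambda=Y_A$, which is countable by \eqref{eq:Y}, give the following.
\begin{equation}\label{eq:key}
\parbox{0.85\textwidth}{If $A$ is a target, and $\infty\notin Y_A$ or $U$ is repelling at infinity, then all $\bd U_i$ are locally connected.}
\end{equation}

\begin{proof}[Proof of Theorem A]
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(1)$. For large $R$, the set $\bd U_i\cup\overline{\D(0,R)}$ is a locally connected continuum. The components of $U_i\cap\Omega_R$ are among its complementary components, and each has a boundary point on $\bd\D(0,R)$. By Theorem~\ref{thm:wh}, they are S-sets and only finitely many of them meet $\Omega_{2R}$. So $U\cap\Omega_{2R}$ is an S-set. Lemma~\ref{lem:target} gives a target $A$ containing it. Since $f^n(U\setminus A_n)$ avoids $A$, we have $\infty\notin Y_A$, and \eqref{eq:key} applies.

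$(3)\Rightarrow(1)$. If $U$ is finitely connected at infinity or of compact type, there is a target $A$. Shrinking at infinity gives $\infty\notin Y_A$, and \eqref{eq:key} applies again.

$(1)\Rightarrow(3)$. The set $U$ is an S-set, so it is finitely connected at infinity. It remains to prove shrinking. As $U$ consists of basins, $L\subset\C$.

The Riemann maps $\varphi_i\colon\D\to U_i$ extend continuously to $\overline\D$. The compact set $\varphi_i^{-1}(\infty)\subset\bd\D$ has length zero by the theorem of F.~and M.~Riesz, and it is disjoint from the compact set $\varphi_i^{-1}(L)$. Take the harmonic measure of a sufficiently small neighbourhood of $\varphi_i^{-1}(\infty)$ in $\bd\D$, and transport it to $U_i$. We get a harmonic function $u\ge0$ on $U$ with $u<1/4$ near $L$, and $u>3/4$ on $U\cap\Omega_R$ for some large $R$.

Suppose that there are $n_k\to\infty$ and curves $\gamma_k$, say in $U_1$, with diameters bounded below and $f^{n_k}(\gamma_k)\subset\Omega_R$. They eventually avoid every compact subset of $U_1$. By uniform continuity, the curves $\beta_k=\varphi_1^{-1}(\gamma_k)$ also have diameters bounded below. Passing to subcurves and a subsequence, we may assume that they converge to a non-degenerate arc $I\subset\bd\D$.

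Fix $w\in\D$ at which $I$ has harmonic measure greater than $2/3$. For large $k$, the harmonic measure of $\beta_k$ at $w$ in $\D\setminus\beta_k$ exceeds $1/2$. Indeed, $\beta_k$ together with two radial segments of lengths tending to $0$ separates $w$ from a subarc exhausting $I$. The non-negative harmonic function $u\circ f^{n_k}\circ\varphi_1$ exceeds $3/4$ on $\beta_k$, so it is at least $3/8$ at $w$. This is impossible, because $f^{n_k}(\varphi_1(w))$ approaches $L$.
\end{proof}

\begin{proof}[Proof of Corollary A$'$]
(i) If $U$ is bounded or repelling at infinity, then $f\colon U\to U$ is proper. In Riemann coordinates it is given by finite Blaschke products, so $U$ is of compact type. Apply Lemma~\ref{lem:target} and \eqref{eq:key}.

We check that tame basins are repelling at infinity. By \cite[Definitions 1.1 and 4.1]{BFJK}, for some $R$ the set $(\overline U\cap\C)\setminus\D(0,R)$ is covered by finitely many domains $P_i$ with the following properties:
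\begin{itemize}
\item $f\colon P_i\to\C$ is univalent and $P_i\subset f(P_i)$;
\item the inverse $G_i$ extends continuously, with finite values, to $\overline{f(P_i)}\cap\C$;
\item $\bigcap_nG_i^n(P_i)=\emptyset$;
\item $U\cap f(P_i)\cap P_{i'}=\emptyset$ for $i\ne i'$.
\end{itemize}
The second property gives $f(z)\to\infty$ as $z\to\infty$ in $P_i$. The last one holds with $X$ in place of $U$, as $f(P_i)\cap P_{i'}$ is open. Hence an orbit in $(X\cap\C)\setminus\D(0,R)$ stays in a single petal, and the third property gives (R1). For (R2), take $D$ inside a petal $P_i\ni y$ and use the branches $G_i^n$.

(ii) The set $E$ is compact and contains no pole. By Proposition~\ref{prop:count}, it has an open neighbourhood $N_1$ which traps no continuum, with $N_1\cup f(N_1)$ bounded. Choose an open neighbourhood $N_2$ of $\infty$ which is disjoint from $N_1\cup f(N_1)$ and traps no continuum. A sequence of continua trapped in $N_1\cup N_2$ would either stay in $N_2$, or enter $N_1$ and stay there. Both are impossible, so Theorem~B applies.
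\end{proof}

\begin{rem}\label{rem:sharp}
The assumption on $E$ cannot be deleted. The polynomial
\[
P(z)=\lambda z+(3-2\lambda)z^2+(\lambda-2)z^3
\]
fixes the critical point $1$. Choose $\lambda$ so that $0$ is a Cremer point. The other critical orbit accumulates at $0$, so $J(P)$ is connected. It is not locally connected \cite[\S18]{Mi}.

Take a disc $\Delta\ni1$ with $P(\overline\Delta)\subset\Delta$, and a closed disc $\Delta'$ with centre $a$, disjoint from $\overline\Delta$ and free of critical points, such that $P(\Delta')\subset\Delta$. Let $\chi$ be a smooth function supported in $\Delta'$ and equal to $1$ near $a$. For small $\eps>0$, the map $P+\eps\chi e^{1/(z-a)}$ is quasiregular on $\clC\setminus\{a\}$. Each orbit meets the set where it is not holomorphic at most once, since this set is mapped into $\Delta$. By the measurable Riemann mapping theorem, the map is conjugate to a transcendental meromorphic one, by a homeomorphism sending $a$ to $\infty$. The basin of infinity of $P$ becomes a bounded simply connected attracting basin whose boundary is not locally connected.
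\end{rem}

\section{A Newton map with Baker domains: proof of Theorem C}\label{sec:C}

The map $f(z)=z+i+\tan z$ is Newton's method for $\exp(iz/2+e^{2iz}/4)$. By \cite{conn}, $J(f)$ is connected, so all Fatou components of $f$ are simply connected. The universal covering
\[
\psi\colon\C\to\clC\setminus\{0,1\},\qquad\psi(z)=\frac1{1+e^{2iz}},
\]
satisfies $f(z)=z+2i\psi(z)$, and therefore
\[
\psi\circ f=h\circ\psi,\qquad\text{where}\quad h(u)=\frac{u}{u+(1-u)e^{-4u}}.
\]
Both maps have infinitely many poles, so their Julia sets are the closures of the backward orbits of $\infty$. Since $\psi^{-1}(\infty)$ is the set of poles of $f$, we get
\begin{equation}\label{eq:J}
J(f)\cap\C=\psi^{-1}(J(h)).
\end{equation}

On the upper half-plane $\mathbb H$ we have $\Im f(z)>\Im z+1$. Moreover, $\mathbb H=\psi^{-1}(\Pi)$ for $\Pi=\{u\in\C:\Re u>1/2\}$. So $\Pi$ lies in the immediate basin $V$ of the attracting fixed point $1$ of $h$. The set $\psi^{-1}(V)$ is the Fatou component of $f$ containing $\mathbb H$, which is simply connected. Thus $V\setminus\{1\}$ has infinite cyclic fundamental group, and $V$ is simply connected.

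The set $f^{-1}(\mathbb H)$ is connected. Indeed, one of its components contains all points with $\Im z\ge0$ except the poles. On any other component we would have $0<\Im f<1$, with zero boundary values outside a countable set, contrary to the extended maximum principle. So $h^{-1}(\Pi)$ is connected. Every component of $h^{-1}(V)$ meets it by Iversen's theorem. Hence $V$ is completely invariant, and $\bd V=J(h)$.

From the identity $1/h(u)-1=e^{-4u}(1-u)/u$ we see that the asymptotic values of $h$ in $\clC$ are $0$ and $1$, and that its critical points are $c_\pm=(1\pm\sqrt2)/2$. We have $c_+\in\Pi$. Since $h(u)=u+4u^2+\cdots$, the origin is parabolic. Its basin contains a singular value, which can only be $h(c_-)$.

It follows that $V$ is of compact type, and that $\overline{\PP(h)}$ is bounded and meets $J(h)$ only at $0$. In particular, all inverse branches of all iterates of $h$ are defined on a fixed disc centred at $\infty$. By Lemma~\ref{lem:shrink}(a), $V$ is shrinking at infinity. Theorem~A shows that $J(h)=\bd V$ is locally connected.

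By \eqref{eq:J}, the continuum $J(f)$ is locally connected at every finite point. A continuum cannot fail to be locally connected at just one point \cite[Chapter I, \S12]{Wh}, so $J(f)$ is locally connected.\qed

\begin{thebibliography}{99}

\bibitem{AC} M.~B. Ahamed, S.~Chakraborty, \emph{Local connectivity of Julia sets of Newton maps of trigonometric and hyperbolic functions}, arXiv:2611.26654.

\bibitem{ARS} M.~Alhamed, L.~Rempe, D.~Sixsmith, \emph{Geometrically finite transcendental entire functions}, J. Lond. Math. Soc. 106 (2022).

\bibitem{BW} I.~N. Baker, J.~Weinreich, \emph{Boundaries which arise in the dynamics of entire functions}, Rev. Roumaine Math. Pures Appl. 36 (1991).

\bibitem{conn} K.~Bara\'nski, N.~Fagella, X.~Jarque, B.~Karpi\'nska, \emph{On the connectivity of the Julia sets of meromorphic functions}, Invent. Math. 198 (2014).

\bibitem{acc} K.~Bara\'nski, N.~Fagella, X.~Jarque, B.~Karpi\'nska, \emph{Accesses to infinity from Fatou components}, Trans. Amer. Math. Soc. 369 (2017).

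\bibitem{BFJK} K.~Bara\'nski, N.~Fagella, X.~Jarque, B.~Karpi\'nska, \emph{Local connectivity of boundaries of tame Fatou components of meromorphic functions}, Math. Ann., doi:10.1007/s00208-024-02957-y; arXiv:2309.01152.

\bibitem{Be} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993).

\bibitem{BFR} W.~Bergweiler, N.~Fagella, L.~Rempe-Gillen, \emph{Hyperbolic entire functions with bounded Fatou components}, Comment. Math. Helv. 90 (2015).

\bibitem{BM} W.~Bergweiler, S.~Morosawa, \emph{Semihyperbolic entire functions}, Nonlinearity 15 (2002).

\bibitem{CJY} L.~Carleson, P.~W. Jones, J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. 25 (1994).

\bibitem{HP} P.~Ha\"issinsky, K.~M. Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque 325 (2009).

\bibitem{Iv} F.~Iversen, \emph{Recherches sur les fonctions inverses des fonctions m\'eromorphes}, thesis, Helsingfors, 1914.

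\bibitem{Ka} H.~Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993).

\bibitem{Le} G.~Levin, \emph{On backward stability of holomorphic dynamical systems}, Fund. Math. 158 (1998).

\bibitem{LM} M.~Lyubich, Y.~Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997).

\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{PM1} R.~P\'erez-Marco, \emph{Sur une question de Dulac et Fatou}, C. R. Acad. Sci. Paris 321 (1995).

\bibitem{PM2} R.~P\'erez-Marco, \emph{On quasi-invariant curves}, Ast\'erisque 416 (2020); arXiv:1802.06726.

\bibitem{PM3} R.~P\'erez-Marco, \emph{Solution to Briot and Bouquet problem on singularities of differential equations}, arXiv:1802.03630.

\bibitem{TY} Tan Lei, Yin Yongcheng, \emph{Local connectivity of the Julia set for geometrically finite rational maps}, Sci. China Ser. A 39 (1996).

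\bibitem{Wh} G.~T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
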